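\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bM{{\mathbf M}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\vep{\varepsilon}
\def\vp{\varphi}
\def\bx{{\mathbf x}}
\def\Exp{\operatorname{Exp}}

\title[Uniqueness of equilibrium states at a fixed scale]{A short proof of uniqueness of equilibrium states under specification at a fixed scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

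\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pacifico, Yang and Yang that a flow has a unique equilibrium state when the cores of its orbit segments have specification at one fixed scale. Following an idea of Pavlov, we splice orbits of two ergodic equilibrium states at several different times and obtain more orbit segments than the pressure allows. No Gibbs measure is constructed, and no Lipschitz condition is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $(\vp_t)_{t\in\RR}$ be a continuous flow on a compact metric space $\bM$, and let $\phi:\bM\to\RR$ be continuous. An \emph{equilibrium state} for $\phi$ is an invariant probability measure at which the free energy
\[
P(\mu):=h_\mu(\vp_1)+\int\phi\,d\mu
\]
is largest. Bowen~\cite{B75} for maps, and Franco~\cite{Franco} for flows, derived uniqueness of this measure from expansivity, specification and bounded distortion. Climenhaga and Thompson~\cite{CT16} made these hypotheses non-uniform by splitting orbit segments into a prefix, a good core and a suffix. At a fixed scale, their criterion requires specification for the segments whose prefix and suffix have length at most $M$, for every $M$. Pacifico, Yang and Yang~\cite{PYY} showed that specification for the cores alone is enough.

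The proof in~\cite{PYY} follows Bowen's strategy. It starts from the counting estimates of~\cite[Section 4]{CT16} and has four further stages: the construction of an equilibrium state, a lower Gibbs bound and a two-segment version of it, the exclusion of mutually singular equilibrium states, and ergodicity. The purpose of this paper is to replace these stages by one counting argument, and to shorten the counting estimates as well. We prove the following statement, whose terms are defined in Section~\ref{s.prelim}.

\begin{main}\label{m.A}
Let $(\vp_t)_{t\in\RR}$ be a continuous flow on a compact metric space $\bM$, and let $\phi:\bM\to\RR$ be continuous. Let $\delta>0$ and $\vep\ge22\delta$, and let $(\cP,\cG,\cS)$ be a decomposition for some $\cD\subset\bM\times\RR^+$. Assume that:
\begin{enumerate}[label={(\Roman*)}]
\item[(0)] $P^\perp_{\exp}(\phi,\vep)<P(\phi)$;
\item $\cG$ has tail (W)-specification at scale $\delta$;
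\item $\phi$ has the Bowen property on $\cG$ at scale $\delta$;
\item $P(\cD^c\cup[\cP]\cup[\cS],\phi,\delta)<P(\phi)$.
\end{enumerate}
Then $\phi$ has exactly one equilibrium state.
\end{main}

This contains the main theorem of~\cite{PYY}, as we check in Section~\ref{s.PYY}. We refer throughout to the January 2022 version of that paper. The criterion has since been restated and extended (see~\cite{PYYLorenz,PYYY}), and we claim no priority for the weaker hypotheses; our contribution is the proof.

Here is the argument. Normalize $P(\phi)=0$. The total weight of the orbit segments of any given length is then at most a constant $C$. On the other hand, for an ergodic equilibrium state, the cores coming from any set of measure $\frac12$ have weight at least a constant $c$. Given two such states, follow an orbit of the first, switch to an orbit of the second, and do this for $m$ well-spaced switching times. Expansivity tells the $m$ resulting families apart, and each has weight at least a fixed multiple of $c^2$. For large $m$ their total weight exceeds $C$.

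The idea of varying the switching time is due to Pavlov~\cite{Pav16,Pav19,Pav22}, who used it for subshifts and expansive homeomorphisms. His paper~\cite{Pav19} is the closest in method to this one. Building on his work, Wang and Wu obtained a criterion for decompositions, in which a controlled form of specification is required at every scale; see the account in~\cite{LWW}. Another recent approach to uniqueness, also with specification at every scale, is given in~\cite{CTW}. Our counting bounds are versions of those in~\cite{B75} and~\cite[Section 4]{CT16}, and the step of discarding a bounded prefix and suffix comes from~\cite[Section 5]{PYY}.

Two choices keep the proof short at a fixed scale. First, we count with covers and compare them with separated sets by a greedy selection. This removes the need for two-scale partition functions and adapted partitions. Second, we fix the number $m$ of switching times before their spacing. A union bound then does the job of the maximal ergodic theorem in~\cite{Pav19}, and compactness absorbs all time shifts. We use without proof only the variational principle and textbook ergodic theory. The method does not give the Gibbs bound that is obtained along the way in~\cite{PYY}.

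\section{Preliminaries}\label{s.prelim}

The terminology is that of~\cite{CT16,PYY}. We write $\RR^+=[0,\infty)$ and $\|\phi\|=\max|\phi|$.

\subsection{Partition functions and pressure}
For $t\ge0$ put
\[
d_t(x,y)=\max_{0\le v\le t}d(\vp_vx,\vp_vy),\qquad \Phi(x,t)=\int_0^t\phi(\vp_vx)\,dv.
\]
A set is \emph{$(t,r)$-separated} if its distinct points are at $d_t$-distance greater than $r$. For $A\subset\bM$ and $r>0$ define
\[
\Lambda_t(A,r)=\sup_E\sum_{x\in E}e^{\Phi(x,t)},\qquad
Z_t(A,r)=\inf_{\cU}\sum_{U\in\cU}\sup_{x\in U}e^{\Phi(x,t)}.
\]
Here $E$ runs over the $(t,r)$-separated subsets of $A$, and $\cU$ over the finite covers of $A$ by sets of $d_t$-diameter at most $r$ (compare~\cite[Chapter 9]{Wal}). Both numbers are finite, increase with $A$ and decrease with $r$, and $Z_t(\cdot,r)$ is finitely subadditive.

A pair $(x,t)\in\bM\times\RR^+$ stands for the orbit segment of length $t$ starting at $x$. For $\cC\subset\bM\times\RR^+$ let $\cC_t=\{x:(x,t)\in\cC\}$ and
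\[
P(\cC,\phi,r)=\limsup_{t\to\infty}\frac1t\log\Lambda_t(\cC_t,r).
\]
The topological pressure is $P(\phi)=\sup_{r>0}P(\bM\times\RR^+,\phi,r)$. The variational principle~\cite{BR} says that $P(\phi)$ is the supremum of $P(\mu)$ over invariant probability measures. By the ergodic decomposition, ergodic measures suffice.

\begin{lemma}\label{l.Z}
Let $A\subset\bM$, $t,t'\ge0$ and $r>0$.
\begin{enumerate}[label={(\alph*)}]
\item $Z_{t+t'}(A,r)\le Z_t(A,r)\,Z_{t'}(\vp_tA,r)$.
\item $\Lambda_t(A,r)\le Z_t(A,r)$.
\item Some $(t,r)$-separated set $E\subset A$ satisfies $Z_t(A,2r)\le2\sum_{x\in E}e^{\Phi(x,t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take covers of $A$ and of $\vp_tA$, and cover $A$ by the sets $U\cap\vp_{-t}U'$. For (b), a set of $d_t$-diameter at most $r$ contains at most one point of a $(t,r)$-separated set.

For (c), choose $x\in A$ with $2e^{\Phi(x,t)}\ge\sup_Ae^{\Phi(\cdot,t)}$, remove the set $\{y\in A:d_t(x,y)\le r\}$ from $A$, and repeat with what is left. The chosen points are $(t,r)$-separated, so by compactness the process stops. The removed sets cover $A$ and have $d_t$-diameter at most $2r$. On each of them, $e^{\Phi(\cdot,t)}$ is at most twice its value at the chosen point.
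\end{proof}

\subsection{Almost expansivity and existence}
Let
\begin{align*}
\Gamma_\vep(x)&=\{y:d(\vp_tx,\vp_ty)\le\vep\text{ for all }t\in\RR\},\\
\Exp_\vep&=\{x:\Gamma_\vep(x)\subset\vp_{[-s,s]}(x)\text{ for some }s>0\}.
\end{align*}
The set $\Exp_\vep$ is Borel and invariant. Call an invariant measure $\mu$ \emph{almost expansive} at scale $\vep$ if $\mu(\Exp_\vep)=1$. We write $P^\perp_{\exp}(\phi,\vep)$ for the supremum of $P(\mu)$ over the ergodic measures that are not almost expansive at scale $\vep$. If there are none, this supremum is $-\infty$, and the flow is called almost expansive at scale $\vep$.

The next lemma is known (see~\cite{B72} and~\cite[Section 3.1]{CT16}). We include a proof to keep the paper self-contained.

\begin{lemma}\label{l.entropy}
Let $\mu$ be almost expansive at scale $\vep$, let $n\ge1$, and let $\cA$ be a finite Borel partition into sets of $d_n$-diameter at most $\vep$. Then $nh_\mu(\vp_1)\le H_\mu(\cA)$.
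\end{lemma}

\begin{proof}
Put $f=\vp_n$, and let $\cB$ be any Borel partition into $q$ sets. Choose compact subsets $F_1,\dots,F_q$ of its elements such that the complement $F_0$ of their union has small measure. Let $\xi=\{F_0,\dots,F_q\}$, $\xi^k=\bigvee_{l=0}^{k-1}f^{-l}\xi$ and $\eta=\cA\vee\{F_0,F_0^c\}$. Let $\cF$ be the $\sigma$-algebra $\bigvee_{l\in\ZZ}f^{-l}\eta$. The standard inequality $h_\mu(f^k,\xi^k)\le h_\mu(f^k,\eta')+H_\mu(\xi^k\mid\eta')$, applied to $\eta'=\bigvee_{|l|\le N}f^{-l}\eta$ with $N\to\infty$, gives
\[
h_\mu(f,\xi)\le H_\mu(\eta)+\tfrac1kH_\mu(\xi^k\mid\cF)\qquad(k\ge1).
\]

Take $\kappa>0$ such that no orbit segment of length $\kappa$ meets two of $F_1,\dots,F_q$. If $y$ and $\vp_uy$ lie in the same atom of $\cF$ and $|u|\le\kappa$, then they have the same $\xi$-itinerary under $f$. For almost every $x$, the atom of $x$ lies in $\Gamma_\vep(x)\subset\vp_{[-s,s]}(x)$ for some $s=s(x)$. It therefore meets at most $2s/\kappa+1$ elements of $\xi^k$, whatever $k$ is. Disintegrating $\mu$ over $\cF$ and using bounded convergence, we get $\frac1kH_\mu(\xi^k\mid\cF)\to0$. Hence
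\[
h_\mu(f,\cB)\le h_\mu(f,\xi)+H_\mu(\cB\mid\xi)\le H_\mu(\cA)+H_\mu(\{F_0,F_0^c\})+\mu(F_0)\log q.
\]
Let $\mu(F_0)\to0$ and take the supremum over $\cB$.
\end{proof}

\begin{proposition}\label{p.exist}
If $P^\perp_{\exp}(\phi,\vep)<P(\phi)$, then $P(\phi)$ is finite and an equilibrium state exists.
\end{proposition}

\begin{proof}
Take ergodic measures $\mu_k$ with $P(\mu_k)\to P(\phi)$ that converge weakly to some $\mu$. For large $k$ they are almost expansive at scale $\vep$. Choose a finite partition $\cA$ into sets of $d_1$-diameter at most $\vep$ with $\mu$-null boundaries. Lemma~\ref{l.entropy}, applied to $\cA^n=\bigvee_{l=0}^{n-1}\vp_{-l}\cA$, gives $\limsup_kh_{\mu_k}(\vp_1)\le\frac1nH_\mu(\cA^n)$ for every $n$. Thus $P(\phi)\le h_\mu(\vp_1,\cA)+\int\phi\,d\mu$. The right side is finite and at most $P(\mu)$.
\end{proof}

\subsection{Decompositions, the Bowen property and specification}
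A \emph{decomposition} for $\cD\subset\bM\times\RR^+$ consists of collections $\cP,\cG,\cS\subset\bM\times\RR^+$ and functions $p,g,s:\cD\to\RR^+$ such that each $(x,t)\in\cD$ satisfies
\[
t=p+g+s,\qquad(x,p)\in\cP,\qquad(\vp_px,g)\in\cG,\qquad(\vp_{p+g}x,s)\in\cS.
\]
The integer-length version of a collection $\cC$ is
\[
[\cC]=\{(x,n)\in\bM\times\NN:(\vp_{-\alpha}x,\alpha+n+\alpha')\in\cC\text{ for some }\alpha,\alpha'\in[0,1)\}.
\]

The potential has the \emph{Bowen property on $\cG$ at scale $\delta$} if there is $K>0$ such that $|\Phi(x,t)-\Phi(y,t)|\le K$ whenever $(x,t)\in\cG$ and $d_t(x,y)<\delta$.

We say that $y$ \emph{shadows} $(x_1,t_1),\dots,(x_k,t_k)$ \emph{with gaps at most $\tau$} if there are \emph{starting times} $u_1=0,u_2,\dots,u_k$ with
\[
0\le u_{j+1}-u_j-t_j\le\tau\quad(j<k),\qquad d_{t_j}(\vp_{u_j}y,x_j)<\delta\quad(j\le k).
\]
The collection $\cG$ has \emph{tail (W)-specification at scale $\delta$} if there are $T_0,\tau_0>0$ such that every finite list of segments in $\cG$, each of length at least $T_0$, is shadowed by some point with gaps at most $\tau_0$.

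\subsection{The main result of~\cite{PYY}}\label{s.PYY}
The two-scale pressure $P(\cC,\phi,\delta,\vep)$ is defined like $P(\cC,\phi,\delta)$, with $\Phi(x,t)$ replaced by $\sup\{\Phi(y,t):d_t(x,y)<\vep\}$. For a Lipschitz flow, $L_X\ge1$ denotes the largest Lipschitz constant of the maps $\vp_t$, $0\le t\le1$.

\begin{theorem}[\cite{PYY}]\label{t.PYY}
Let $(\vp_t)$ be a Lipschitz flow on a compact metric space, almost expansive at a scale $\vep\ge1000L_X\delta>0$, and let $\phi$ be continuous. Suppose that $\cD$ has a decomposition $(\cP,\cG,\cS)$ such that $\cG$ has tail (W)-specification at scale $\delta$, $\phi$ has the Bowen property on $\cG$ at scale $\vep$, and $P(\cD^c\cup[\cP]\cup[\cS],\phi,\delta,\vep)<P(\phi)$. Then $\phi$ has exactly one equilibrium state.
\end{theorem}

This is a special case of Theorem~\ref{m.A}. Indeed, $\vep\ge22\delta$ and $P^\perp_{\exp}(\phi,\vep)=-\infty$. The Bowen property passes to smaller scales, and $P(\cC,\phi,\delta)\le P(\cC,\phi,\delta,\vep)$ for every $\cC$.

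\section{Normalization and choice of constants}\label{s.constants}

From now on the hypotheses of Theorem~\ref{m.A} are in force. By Proposition~\ref{p.exist} we may subtract a constant from $\phi$ and assume that
\[
P(\phi)=0.
\]
We take $T_0$ to be a positive integer and put $\tau=\lceil\tau_0\rceil+2$. From here on, shadowing means shadowing with gaps at most $\tau$. We also fix $\zeta>0$ such that $d(\vp_ux,x)<\delta$ for all $x\in\bM$ and $|u|\le\zeta$.

For integers $n\ge T_0$, the \emph{trimmed cores} of length $n$ start at the points of
\[
G_n=\{x:(\vp_{-\alpha}x,\alpha+n+\alpha')\in\cG\text{ for some }\alpha,\alpha'\in[0,1]\}.
\]
The \emph{bad sets} are $B_0=\bM$ and $B_n=(\cD^c\cup[\cP]\cup[\cS])_n$ for integers $n\ge1$. Put $b_n=Z_n(B_n,2\delta)$. By Lemma~\ref{l.Z}(c) we have $b_n\le2\Lambda_n(B_n,\delta)$, which decays exponentially by (III). Hence
\begin{equation}\label{e.b}
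1\le b:=\sum_{n\ge0}b_n<\infty.
\end{equation}
All constants named $c,c_i,C,C_i,R$ below depend only on the data fixed so far.

\section{Upper bounds on the partition function}\label{s.upper}

Hypotheses (I) and (II) enter only through the following lemma. We will apply it twice, once with $k\to\infty$ and once with $k=2$.

\begin{lemma}\label{l.glue}
There is $c_0\in(0,1)$ with the following property. Let $n_1,\dots,n_k\ge T_0$ be integers, let $X_j\subset G_{n_j}$, and let $Y$ be the set of points that shadow $(x_1,n_1),\dots,(x_k,n_k)$ for some choice of $x_j\in X_j$. Then for all $r>0$ and $T\ge\sum_j(n_j+\tau)$,
\[
\Lambda_T(Y,r)\ge c_0^k\,e^{-(T-\sum_jn_j)\|\phi\|}\prod_{j=1}^kZ_{n_j}(X_j,2r+6\delta).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l.Z}(c) gives $(n_j,r+3\delta)$-separated sets $E_j\subset X_j$ with
\[
\sum_{x\in E_j}e^{\Phi(x,n_j)}\ge\tfrac12Z_{n_j}(X_j,2r+6\delta).
\]
Given $\bx=(x_1,\dots,x_k)\in\prod_jE_j$, extend each $(x_j,n_j)$ by at most one unit at each end to a segment in $\cG$. Apply (I) and (II) to the extended segments, and then discard the extensions. This gives a point $y(\bx)\in Y$ that shadows the $(x_j,n_j)$, with starting times $u_j$ such that $\Phi(\vp_{u_j}y(\bx),n_j)\ge\Phi(x_j,n_j)-K-4\|\phi\|$. Therefore
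\begin{equation}\label{e.weight}
\Phi(y(\bx),T)\ge\sum_j\Phi(x_j,n_j)-k(K+4\|\phi\|)-\Big(T-\sum_jn_j\Big)\|\phi\|.
\end{equation}

Call $(\lfloor u_j/\zeta\rfloor)_{j\le k}$ the \emph{type} of $\bx$. Once one entry is known, the next has at most $J=\tau/\zeta+3$ possible values, so there are at most $J^k$ types. Suppose that $\bx\ne\bx'$ have the same type. For some $j$ and some $v\in[0,n_j]$ we have $d(\vp_vx_j,\vp_vx_j')>r+3\delta$. Shadowing costs $2\delta$, and replacing $u_j'$ by $u_j$ costs another $\delta$ because $|u_j-u_j'|<\zeta$. Thus
\[
d\big(\vp_{u_j+v}y(\bx),\vp_{u_j+v}y(\bx')\big)>r,\qquad 0\le u_j+v\le T.
\]
So on each type, $\bx\mapsto y(\bx)$ is injective with $(T,r)$-separated image, and
\[
\sum_{\bx}e^{\Phi(y(\bx),T)}\le J^k\Lambda_T(Y,r).
\]
With~\eqref{e.weight}, this proves the lemma for $c_0=e^{-K-4\|\phi\|}/(2J)$.
\end{proof}

Take $r=\delta$, $X_j=G_n$ and $T=k(n+\tau)$ in the lemma. We get
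\[
\big(c_0e^{-\tau\|\phi\|}Z_n(G_n,8\delta)\big)^k\le\Lambda_{k(n+\tau)}(\bM,\delta).
\]
Since $P(\phi)=0$, the right side grows at most subexponentially in $k$. Hence
\begin{equation}\label{e.core}
Z_n(G_n,8\delta)\le C_0:=c_0^{-1}e^{\tau\|\phi\|}\qquad(n\ge T_0).
\end{equation}

To pass from cores to arbitrary segments, we sort the latter by the lengths of their prefix and suffix. For integers $n\ge1$ and $i,j\ge0$ with $i+j\le n$, let
\[
D^n_{ij}=\{x\in\cD_n:\lfloor p(x,n)\rfloor=i,\ \lfloor s(x,n)\rfloor=j\}.
\]
For each $n$, these sets together with $B_n$ cover $\bM$. They need not be measurable.

\begin{proposition}\label{p.upper}
There are $C_1,C_2,C\ge1$ such that the following hold for all $n,i,j$ as above, all $A\subset\bM$ and all $r\ge8\delta$.
\begin{enumerate}[label={(\alph*)}]
\item If $\ell:=n-i-j-2\ge T_0$, then $Z_n(A\cap D^n_{ij},r)\le C_1^2b_ib_j\,Z_\ell(\vp_{i+1}A\cap G_\ell,r)$.
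\item $Z_n(D^n_{ij},r)\le C_2b_ib_j$.
\item $Z_n(\bM,r)\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_1$ be the maximum of $Z_l(\bM,2\delta)$ over $l=0,1,\dots,T_0+1$. The definitions give $D^n_{ij}\subset B_i$ and $\vp_{n-j}D^n_{ij}\subset B_j$. When $\ell\ge T_0$ they also give $\vp_{i+1}D^n_{ij}\subset G_\ell$, with $\alpha=i+1-p$ and $\alpha'=j+1-s$. So (a) is Lemma~\ref{l.Z}(a) applied to $n=i+1+\ell+1+j$.

If $\ell\ge T_0$, then (b) holds with $C_2=C_0C_1^2$ by (a) and~\eqref{e.core}. Otherwise $n-i-j\le T_0+1$, and the splitting $n=i+(n-i-j)+j$ gives the smaller bound $C_1b_ib_j$. Summing over $i,j$ and adding $b_n$, we obtain (c) with $C=b+C_2b^2$.
\end{proof}

\section{A lower bound on the cores}\label{s.lower}

The next proposition says that a set of measure at least $\frac12$ for an equilibrium state contains a definite weight of cores.

\begin{proposition}\label{p.lower}
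There are $c>0$ and an integer $R\ge1$ with the following property. Let $\mu$ be an ergodic equilibrium state, let $A$ be a Borel set with $\mu(A)\ge\frac12$, and let $n\ge2R+T_0$ be an integer. Then there are integers $i\in[1,R]$ and $\ell\in[n-2R,n]$ such that
\[
Z_\ell(\vp_iA\cap G_\ell,\vep)\ge c.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{e.lower}
Z_n(A,\vep)\ge\frac1{4C}.
\end{equation}
Take finite covers of $A$ and of $\bM\setminus A$ by sets of $d_n$-diameter at most $\vep$. Passing to closures changes neither the diameters nor the suprema of $\Phi(\cdot,n)$, so we may assume that the sets are Borel. Shrink them to partitions of $A$ and of $\bM\setminus A$, which together form a partition $\cA$ of $\bM$. For $w\in\cA$ put
\[
a_w=\begin{cases}4C^2\sup_we^{\Phi(\cdot,n)}&\text{if }w\subset A,\\ \sup_we^{\Phi(\cdot,n)}&\text{otherwise.}\end{cases}
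\]
By (0), $\mu$ is almost expansive at scale $\vep$. Lemma~\ref{l.entropy} therefore gives $H_\mu(\cA)+\int\Phi(\cdot,n)\,d\mu\ge nP(\mu)=0$. Using this and then Jensen's inequality, we get
\[
\log(2C)\le\mu(A)\log(4C^2)\le\sum_{\mu(w)>0}\mu(w)\log\frac{a_w}{\mu(w)}\le\log\sum_wa_w.
\]
Take the infimum over the two covers. By Proposition~\ref{p.upper}(c) the result is $2C\le4C^2Z_n(A,\vep)+C$, which is~\eqref{e.lower}.

By~\eqref{e.b} we can fix $R\ge1$, independent of $\mu$, $A$ and $n$, such that
\[
\sup_{l\ge R}b_l+C_2\sum_{\max\{i,j\}\ge R}b_ib_j\le\frac1{8C}.
\]
By Proposition~\ref{p.upper}(b), the set $B_n$ and the sets $D^n_{ij}$ with $\max\{i,j\}\ge R$ account for at most half of the lower bound~\eqref{e.lower}. For $i,j<R$ the number $\ell=n-i-j-2$ satisfies $\ell\ge n-2R\ge T_0$. So Proposition~\ref{p.upper}(a) gives
\[
\frac1{8C}\le\sum_{i,j<R}Z_n(A\cap D^n_{ij},\vep)\le C_1^2b^2\max_{i,j<R}Z_\ell(\vp_{i+1}A\cap G_\ell,\vep).
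\]
Take $c=(8CC_1^2b^2)^{-1}$ and rename $i+1$ as $i$.
\end{proof}

\section{Proof of Theorem~\ref{m.A}}\label{s.proof}

An equilibrium state exists by Proposition~\ref{p.exist}, and almost every ergodic component of an equilibrium state is again an equilibrium state. So it suffices to derive a contradiction from two distinct ergodic equilibrium states $\mu_1$ and $\mu_2$.

\subsection{Telling the two measures apart}
We use a simple form of the separation argument in~\cite[Section 7.2]{PYY}.

\begin{lemma}\label{l.apart}
For all $\beta,L>0$ there are compact sets $Q_1,Q_2$ with $\mu_1(Q_1)>1-\beta$ and $\mu_2(Q_2)>1-\beta$, and a number $N>0$, such that
\[
\max_{|v|\le N}d(\vp_vx_1,\vp_vx_2)>\vep\quad\text{for all }x_1\in\vp_{[-L,L]}(Q_1),\ x_2\in\vp_{[-L,L]}(Q_2).
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $\mu_1$-generic points in $\Exp_\vep$. It is invariant, $\mu_2(\Omega)=0$, and $\mu_1(\Omega)=1$ by (0). Choose compact sets $Q_1\subset\Omega$ and $Q_2\subset\bM\setminus\Omega$ of the required measures. For $x_1,x_2$ as in the statement, $\Gamma_\vep(x_1)$ lies on the orbit of $x_1$ and hence in $\Omega$, while $x_2\notin\Omega$. So the open sets $\{(x_1,x_2):d(\vp_vx_1,\vp_vx_2)>\vep\}$, $v\in\RR$, cover the compact set $\vp_{[-L,L]}(Q_1)\times\vp_{[-L,L]}(Q_2)$. Take a finite subcover.
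\end{proof}

\subsection{Splicing at $m$ different times}
Put $c_1=c_0^2c^2e^{-(2\tau+4R)\|\phi\|}$ and fix an integer $m>C/c_1$. Apply Lemma~\ref{l.apart} with $\beta=1/(2m)$ and $L=4R+\tau$, and then fix an integer $n\ge N+L+T_0$. The sets
\[
A_1=\bigcap_{l=1}^m\vp_{-(2l-1)n}Q_1,\qquad A_2=\vp_{-n}Q_2
\]
satisfy $\mu_1(A_1)\ge\frac12$ and $\mu_2(A_2)\ge\frac12$. Let $T=2(m+1)n+2\tau$.

For each $a\in\{1,\dots,m\}$, apply Proposition~\ref{p.lower} to $(\mu_1,A_1)$ with length $2an$, and to $(\mu_2,A_2)$ with length $2(m+1-a)n$. We obtain sets
\[
X_1=\vp_{i_1}A_1\cap G_{\ell_1},\qquad X_2=\vp_{i_2}A_2\cap G_{\ell_2},
\]
depending on $a$, where $1\le i_1,i_2\le R$ and
\[
0\le2an-\ell_1\le2R,\qquad0\le2(m+1-a)n-\ell_2\le2R.
\]
Since $\vep\ge22\delta$, they satisfy $Z_{\ell_1}(X_1,22\delta)\ge c$ and $Z_{\ell_2}(X_2,22\delta)\ge c$. Let $Y_a$ be the set of points that shadow a segment of length $\ell_1$ from $X_1$ followed by a segment of length $\ell_2$ from $X_2$. We have $2\tau\le T-\ell_1-\ell_2\le2\tau+4R$, so Lemma~\ref{l.glue} with $k=2$ and $r=8\delta$ gives
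\begin{equation}\label{e.Ya}
\Lambda_T(Y_a,8\delta)\ge c_1.
\end{equation}

\begin{lemma}\label{l.distinct}
If $1\le a<a'\le m$, $y\in Y_a$ and $y'\in Y_{a'}$, then $d_T(y,y')>8\delta$.
\end{lemma}

\begin{proof}
We compare the two orbits on the window $[t-N,t+N]\subset[0,T]$, where $t=(2a+1)n$. There $y'$ has not yet switched, while $y$ already has.

The point $y'$ follows a point $\vp_{i_1}z'$, with $z'\in A_1$ and $1\le i_1\le R$, from time $0$ until at least time $2a'n-2R\ge t+N$. Since $a+1\le m$, we have $\vp_tz'\in Q_1$. So the point $x_1=\vp_{i_1}(\vp_tz')$ lies in $\vp_{[-L,L]}(Q_1)$, and
\[
d(\vp_{t+v}y',\vp_vx_1)<\delta\qquad(|v|\le N).
\]

The point $y$ starts following a point $\vp_{i_2}z$, with $z\in A_2$ and $1\le i_2\le R$, at some time $u\in[2an-2R,\,2an+\tau]$. It does so for a time at least $2n-2R$. This period contains $[t-n+\tau,\,t+n-4R]$, and hence the window. We have $\vp_nz\in Q_2$ and $|2an-u+i_2|\le L$. So the point $x_2=\vp_{t-u+i_2}z=\vp_{2an-u+i_2}(\vp_nz)$ lies in $\vp_{[-L,L]}(Q_2)$, and
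\[
d(\vp_{t+v}y,\vp_vx_2)<\delta\qquad(|v|\le N).
\]
Lemma~\ref{l.apart} now gives $d_T(y,y')>\vep-2\delta>8\delta$.
\end{proof}

By Lemma~\ref{l.distinct}, any $(T,8\delta)$-separated subsets of $Y_1,\dots,Y_m$ are disjoint, and their union is $(T,8\delta)$-separated. Combining~\eqref{e.Ya}, Lemma~\ref{l.Z}(b) and Proposition~\ref{p.upper}(c), we find
\[
mc_1\le\sum_{a=1}^m\Lambda_T(Y_a,8\delta)\le\Lambda_T(\bM,8\delta)\le Z_T(\bM,8\delta)\le C.
\]
This contradicts the choice of $m$. Theorem~\ref{m.A} follows, and with it Theorem~\ref{t.PYY}.\qed

\end{document}
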